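\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

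\begin{document}
\title{\bf\boldmath A Near-Linear Dominating Hadwiger Theorem\\ for Locally Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \defn{dominating $K_t$-model} consists of disjoint connected subgraphs $T_1,\dots,T_t$, each of which dominates all the later ones. The dominating Hadwiger conjecture is false, and it is open whether graphs with no dominating $K_t$-model are $O(t)$-colourable. Such graphs can have average degree of order $t\log t$, even when they have large girth. We prove that every graph with no dominating $K_t$-model is $O(t\log\log t)$-choosable, unless some $t$ vertices with a common neighbour span $t^{2-o(1)}$ edges. In particular, this bound holds for triangle-free graphs, and for graphs excluding any fixed cycle or bipartite graph as a subgraph. It is tight up to the factor $\log\log t$, even for graphs of large girth.
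\end{abstract}

\section{Introduction}

Hadwiger's conjecture asserts that $t-1$ colours suffice for every graph with no $K_t$-minor. Illingworth and Wood~\cite{IW} proposed a strengthening based on the following notion. A \defn{dominating $K_t$-model} in a graph is a sequence $(T_1,\dots,T_t)$ of pairwise disjoint non-empty connected subgraphs in which, for all $i<j$, each vertex of $T_j$ is adjacent to some vertex of $T_i$. Their dominating Hadwiger conjecture says that $t-1$ colours suffice for every graph with no such model. They verified it for $t\leq4$, and the case $t=5$ is the dominating 4-colour theorem of Gir\~ao et al.~\cite{D4CT}.

Both conjectures fail for large $t$~\cite{IS,OpenAI1}. On the other hand, $K_t$-minor-free graphs are $O(t)$-colourable~\cite{NS}, and even $O(t)$-choosable~\cite{OpenAI2}. (A graph is \defn{$k$-choosable} if it can be properly coloured from any assignment of lists of at least $k$ colours to its vertices.) So the natural question is now whether graphs with no dominating $K_t$-model are $O(t)$-colourable. The best bound in the literature is $O(t\log^2t)$, which Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT} obtained by bounding the average degree; see also~\cite{KWY}. Random graphs show that degree bounds alone cannot go below $t\log t$~\cite{IW}.

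We come within a factor $\log\log t$ of a linear bound for all graphs without small dense subgraphs. Say that a graph is \defn{$(t,f)$-sparse} if every set of at most $t$ vertices with a common neighbour spans at most $t^2/f$ edges.

\begin{thm}\label{thm:main}
There is a constant $C$ such that for every integer $t\geq3$ and real $f\geq2$, every $(t,f)$-sparse graph with no dominating $K_t$-model is $k$-choosable, where
\[
k=Ct\Big(\log\log t+\frac{\log t}{\log f}\Big).
\]
\end{thm}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The rest of this section gives its consequences, a lower bound, and the relation to earlier work.

\begin{cor}\label{cor:main}
Let $G$ be a graph with no dominating $K_t$-model, where $t\geq3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $G$ is $(2Ct\log\log t)$-choosable, or some set of at most $t$ vertices with a common neighbour spans more than $t^{2-1/\log\log t}$ edges.
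\item If $G$ has no $K_{1,s,s}$ subgraph and $t$ is sufficiently large in terms of $s$, then $G$ is $(2Ct\log\log t)$-choosable.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $f=t^{1/\log\log t}$. For (b), no neighbourhood contains $K_{s,s}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, any $t$ vertices in a neighbourhood span $O_s(t^{2-1/s})$ edges, so the second outcome of (a) is impossible for large $t$.
\end{proof}

Part (b) covers triangle-free graphs, and more generally graphs excluding any fixed cycle or bipartite graph. Part (a) applies to all graphs. For ordinary minors, finding small dense subgraphs is a main step in the work of Norin, Postle and Song~\cite{NPS} and of Delcourt and Postle~\cite{DP} that led to the linear bound. There, the subgraphs are forced by large average degree. In particular, $K_t$-minor-free graphs of girth at least $5$ have average degree $o(t)$~\cite{KO}.

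Dominating models behave differently. The next result, a sparse version of a calculation in~\cite{IW}, shows that Theorem~\ref{thm:main} does not follow from any degree bound. It also shows that $t\log\log t$ cannot be replaced by $o(t)$.

\begin{prop}\label{prop:lower}
For every integer $g\geq3$, every $\epsilon\in(0,\frac14)$ and all sufficiently large $t$, there is a graph with no dominating $K_t$-model that has girth at least $g$, average degree at least $(1-3\epsilon)t\log t$, and chromatic number at least $(\frac12-2\epsilon)t$.
\end{prop}

\begin{proof}
Let $d\coloneqq\lfloor(1-2\epsilon)t\log t\rfloor$, $n\coloneqq d^{2g}$ and $m\coloneqq\lceil d^{1-\epsilon/2}\rceil$, and consider the random graph $G(n,d/n)$. Call a set \emph{small} if it has at most $(1-\epsilon)n(\log d)/d$ vertices. A vertex outside a given small set has no neighbour in it with probability at least $d^{\epsilon-1}/2$. Consider tuples of disjoint non-empty sets $(S,T_1,\dots,T_m)$ where each $T_i$ is small and dominates $S$, and $\sum_i\abs{T_i}\leq\abs S$. The expected number of these is at most $\sum_{s\geq1}n^{5s}\exp(-sd^{\epsilon/2}/2)=o(1)$. If there are none, then any $m$ consecutive small branch-sets of a dominating model have more vertices than all later small branch-sets together. So the model has at most $m(\log_2n+2)=o(t)$ small branch-sets and at most $d/((1-\epsilon)\log d)$ others, which is less than $t$ in total.

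By standard estimates, with high probability all degrees are $(1+o(1))d$, there are $o(n)$ cycles of length less than $g$, and every independent set has at most $2n(\log d)/d$ vertices. Delete one vertex from each short cycle.
\end{proof}

Finally we compare Theorem~\ref{thm:main} with known results on sparse graphs. Johansson~\cite{Johansson} proved that triangle-free graphs with maximum degree $\Delta$ are $O(\Delta/\log\Delta)$-choosable. Alon, Krivelevich and Sudakov~\cite{AKS} and Vu~\cite{Vu} extended this to graphs with sparse neighbourhoods. Our graphs have unbounded maximum degree, and degeneracy is no substitute, since $d$-degenerate graphs of large girth can have chromatic number $d+1$~\cite{KN}. For $d$-degenerate graphs, a logarithmic factor was saved by Martinsson~\cite{Martinsson} for fractional colouring of triangle-free graphs, and by Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ} for locally sparse graphs with at most $\exp(d^{1-\epsilon})$ vertices. Theorem~\ref{thm:main} restricts neither the order nor the maximum degree.

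We do not settle the linear question. The proof gains at most a constant factor over $t\log t$ when neighbourhoods have subgraphs on $t$ vertices of constant density, and we do not know whether the factor $\log\log t$ is needed for triangle-free graphs.

\section{The Proof}\label{sec:proof}

Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $\deg_A(v)$ for the number of neighbours of $v$ in $A$. A set $T$ \defn{dominates} a set $A$ if $\deg_T(a)\geq1$ for all $a\in A$. A \defn{connected set} is a non-empty set of vertices inducing a connected subgraph.

The proof has three ingredients. We first bound the number of vertices with many neighbours in a given set. This lets us arrange the vertices in levels, so that each vertex has few neighbours far above it. We then colour the levels from the top down, using a local lemma to control the vertices below.

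The first lemma finds one branch-set. The plan of sampling a dominating set, merging its components and passing to one of them follows~\cite{GNTT}. Here we need to sample at a much lower rate, so that many vertices are left undominated.

Fix a positive integer $r$ and a bipartite graph with parts $A_0,B_0$ in which every vertex of $B_0$ has degree at most $8r$. For $A\subseteq A_0$, $B\subseteq B_0$ and $\sigma\geq2r$, let
\[
\Psi_\sigma(A,B)\coloneqq\sum_{b\in B}\max\{\deg_A(b)-\sigma,0\}.
\]
The pair $(A,B)$ is \defn{$(\sigma,\rho)$-rich} if $\Psi_\sigma(A,B)>0$ and $\Psi_\sigma(A,B)\geq\rho(\abs A-r)$. In this case $\abs A>2r$, and so $\abs A\leq2(\abs A-r)$.

\begin{lem}\label{lem:step}
Let $\lambda\geq2$, $\delta\coloneqq e^{-\lambda}$ and $\sigma\geq2r$. Suppose that $(A,B)$ is $(\sigma+40\lambda,\rho)$-rich, and that $\rho^*\coloneqq(1-4\delta)\rho-19\lambda\geq3$. Then there is a connected set $T\subseteq A\cup B$ and a $(\sigma,\rho^*)$-rich pair $(A^*,B^*)$, with $A^*\subseteq A\setminus T$ and $B^*\subseteq B\setminus T$, such that $T$ dominates $A^*\cup B^*$.
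\end{lem}

\begin{proof}
We may assume that $\deg_A(b)>\sigma+40\lambda$ for all $b\in B$. In particular $r>\lambda$. Let $\rho'\coloneqq(1-3\delta)\rho-16\lambda$, so $3\leq\rho'\leq\rho$. Define the increasing concave function
\[
F(y)\coloneqq16ry+8\abs B\log\Big(1+\frac{ry}{\delta\abs A}\Big)\qquad(y\geq0).
\]
Choose $S\subseteq A$ by including each vertex independently with probability $\lambda/(2r)$. Each $b\in B$ has a neighbour in $S$ with probability at least $1-\delta\geq\frac12$, and $\EE\deg_S(b)\leq4\lambda$. Hence
\[
\EE\,\Psi_\sigma(A\setminus S,B\cap N(S))\geq(1-\delta)\rho(\abs A-r)+16\lambda\abs B.
\]
By Jensen's inequality, $\EE F(\abs S)\leq8\lambda\abs A+8\abs B\log(1+\lambda e^\lambda/2)\leq16\lambda(\abs A-r)+16\lambda\abs B$. So for some $S$,
\[
\Psi_\sigma(A\setminus S,B\cap N(S))-F(\abs S)\geq(\rho'+2\delta\rho)(\abs A-r)\geq\rho'(\abs A-r+\delta\abs A).
\]

A \emph{configuration} consists of pairwise disjoint sets $T_1,\dots,T_\kappa\subseteq A\cup B$, $\hat A\subseteq A$ and $B_1,\dots,B_\kappa\subseteq B$, where $\kappa\geq1$, each $T_i$ is connected and dominates $B_i$, and $\hat B\coloneqq\bigcup_iB_i$ satisfies
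\begin{equation}\label{eq:config}
\Psi_\sigma(\hat A,\hat B)-F(\kappa-1)\geq\rho'(\abs A-r+\delta\abs A).
\end{equation}
Taking the $T_i$ to be the singletons of $S$ gives a configuration. Choose one with $\kappa$ minimal and, subject to this, $\abs{\hat B}$ minimal. Then every $B_i$ is non-empty and $\deg_{\hat A}(b)>\sigma$ for all $b\in\hat B$. Let $A_i\coloneqq\hat A\cap N(B_i)$.

Suppose that no pair $(A_i,B_i)$ is $(\sigma,\rho')$-rich. Then $\Psi_\sigma(\hat A,\hat B)<\rho'\sum_i(\abs{A_i}-r)$. Let $q(a)$ be the number of sets $A_i$ containing $a$, and let $Q\coloneqq\sum_{a\in\hat A}\max\{q(a)-1,0\}$. Since $\sum_i\abs{A_i}\leq\abs A+Q$, \eqref{eq:config} gives $Q>r(\kappa-1)+\delta\abs A$. There are at most $8r\abs B$ edges between $\hat A$ and $\hat B$, so some $a\in\hat A$ has $q\coloneqq q(a)\geq2$ and $\deg_{\hat B}(a)\leq8r\abs B(q-1)/Q$. For each of the $q$ indices $i$ with $a\in A_i$, choose a neighbour of $a$ in $B_i$. These neighbours, the vertex $a$ and the $q$ corresponding sets $T_i$ form one connected set, which dominates the rest of the $q$ sets $B_i$. Moving the $q+1$ vertices into this set decreases $\Psi_\sigma(\hat A,\hat B)$ by at most
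\[
\deg_{\hat B}(a)+8rq\leq(q-1)F'(\kappa-1)\leq F(\kappa-1)-F(\kappa-q).
\]
We obtain a configuration with $\kappa-q+1$ connected sets, a contradiction.

So some $(A_i,B_i)$ is $(\sigma,\rho')$-rich. Let $A'\subseteq A_i$ be minimal such that $(A',B_i)$ is $(\sigma,\rho')$-rich. Each $a\in A'$ has more than $\rho'$ neighbours in $B_i$, since otherwise $\Psi_\sigma(A'\setminus\{a\},B_i)\geq\rho'(\abs{A'}-1-r)>0$. Choose $R\subseteq B_i$ by including each vertex independently with probability $p\coloneqq(\log\rho')/\rho'$. Let $T\coloneqq T_i\cup R$, $A^*\coloneqq A'\cap N(R)$ and $B^*\coloneqq B_i\setminus R$. Then $T$ is connected and dominates $A^*\cup B^*$. Since $ye^{-py}\leq1$ for $y\geq\rho'$,
\[
\EE\,\Psi_\sigma(A^*,B^*)\geq(1-p)\Psi_\sigma(A',B_i)-\abs{A'}\geq(\rho'-\log\rho'-2)(\abs{A'}-r).
\]
Finally $\log\rho'\leq\log(\delta\rho)+\lambda\leq\delta\rho+\lambda$, so $\rho'-\log\rho'-2\geq\rho^*$. Thus $(A^*,B^*)$ is $(\sigma,\rho^*)$-rich for some $R$.
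\end{proof}

\begin{lem}\label{lem:few}
Let $G$ be a graph with no dominating $K_t$-model, let $A\subseteq V(G)$, and let $\mu\geq1$. Then at most $\frac14\exp(te^{-\mu})\abs A$ vertices outside $A$ have at least $1250\mu t$ neighbours in $A$.
\end{lem}

\begin{proof}
Suppose that the set $B$ of such vertices is larger. Let $\lambda\coloneqq\mu+3$, $\delta\coloneqq e^{-\lambda}$ and $r\coloneqq\lceil38\lambda t\rceil$. Since $8r\leq1250\mu t$, we may pass to a bipartite subgraph with parts $A,B$ in which each vertex of $B$ has degree $8r$. For $0\leq j\leq t$, let
\[
\sigma_j\coloneqq2r+40\lambda j\qquad\text{and}\qquad\rho_j\coloneqq19\lambda(j+1)e^{8\delta j}.
\]
Then $\sigma_t\leq4r$ and $\rho_t\leq r\exp(te^{-\mu})$, so $(A,B)$ is $(\sigma_t,\rho_t)$-rich. Also $(1-4\delta)\rho_j-19\lambda\geq\rho_{j-1}\geq3$ for $j\geq1$, because $1-4\delta\geq e^{-8\delta}$. So Lemma~\ref{lem:step} can be applied $t$ times in succession. The connected sets it produces form a dominating $K_t$-model, a contradiction.
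\end{proof}

From now on, let $t\geq3$ and
\[
\Delta\coloneqq40000\,t\log t.
\]
If $G$ has no dominating $K_t$-model, then
\begin{equation}\label{eq:degenerate}
\text{every non-empty subgraph of $G$ has a vertex of degree less than $\Delta/16$.}
\end{equation}
Otherwise $G$ has a bipartite subgraph with minimum degree at least $1250t\log t$. This contradicts Lemma~\ref{lem:few}, applied to the smaller part with $\mu=\log t$.

The next lemma is all that we use about dominating models. Given $h\colon V(G)\to\{0,1,\dots\}$, call $h(v)$ the \defn{level} of $v$, and let $\gap(u,v)\coloneqq h(u)-h(v)+1$.

\begin{lem}\label{lem:levels}
Every graph $G$ with no dominating $K_t$-model has an assignment of levels such that for each vertex $v$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{part:down} for each integer $j\geq0$, at most $4^j\Delta$ neighbours $u$ of $v$ have $h(u)\geq h(v)-j$;
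\item\label{part:up} for each real $\mu\geq1$, at most $2\cdot10^5\mu t$ neighbours $u$ of $v$ have $\gap(u,v)\geq te^{-\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
We ensure \ref{part:down} together with the following property.
\begin{enumerate}[label=(b$'$)]
\item For each integer $\lambda\in[1,\log t]$, fewer than $1250\lambda t$ neighbours $u$ of $v$ have $h(u)\geq h(v)+6te^{-\lambda}$.
\end{enumerate}
If $\mu+4\leq\log t$, then \ref{part:up} follows from (b$'$) with $\lambda=\lceil\mu+3\rceil$. Otherwise $\log t<5\mu$, and \ref{part:up} follows from \ref{part:down} with $j=0$.

Start with $h=0$. While some vertex $v$ violates \ref{part:down} or (b$'$), increase $h(v)$ by $1$. Let $n\coloneqq\abs{V(G)}$, and for real $y$ let $V_y\coloneqq\{v:h(v)\geq y\}$. We show that $\abs{V_y}\leq2^{-y}n$ for all $y$ at all times, which implies that the procedure stops.

This is true initially. Suppose that it is true just before some vertex is raised to level $i$, and let the sets $V_y$ refer to that moment. Levels never decrease. So every vertex that has level at least $i$ afterwards lies in $V_{i-1}$, and either has more than $4^j\Delta$ neighbours in $V_{i-1-j}$ for some $j$, or has at least $1250\lambda t$ neighbours in $V_{i-1+6x_\lambda}$ for some $\lambda$, where $x_\lambda\coloneqq te^{-\lambda}\geq1$. By \eqref{eq:degenerate}, the number of vertices of the first kind is at most
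\[
\sum_{j\geq0}\frac{\abs{V_{i-1-j}}}{8\cdot4^j}\leq2^{-i-1}n.
\]
By Lemma~\ref{lem:few}, and since the $x_\lambda$ differ pairwise by more than $1$, the number of the second kind is at most
\[
\sum_\lambda e^{x_\lambda}\abs{V_{i-1+6x_\lambda}}\leq2^{1-i}n\sum_\lambda20^{-x_\lambda}\leq2^{-i-1}n.
\]
So the bound is preserved.
\end{proof}

We need a form of the local lemma for constraints that are long sums of local terms. It is a case of the partial resampling method of Harris and Srinivasan~\cite{HS}. We include the proof, which uses the witness trees of Moser and Tardos~\cite{MT}.

Consider finitely many independent random variables, each with finite support. A \defn{term} $\pi$ is given by a set $V_\pi$ of these variables (possibly empty) and a non-negative function $Z_\pi$ of the variables in $V_\pi$.

\begin{lem}\label{lem:resample}
Let a finite family of terms be partitioned into classes, called \defn{constraints}. Let $\eta>0$, and define the \defn{cost} of a term $\pi$ to be $(1+\eta)^{\abs{V_\pi}+1}\,\EE Z_\pi$. Suppose that the terms in any one constraint have total cost at most $\eta$, and that the terms using any one variable have total cost at most $\eta$. Then with positive probability, $\sum_{\pi\in\gamma}Z_\pi<1$ for every constraint $\gamma$.
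\end{lem}

\begin{proof}
Fix a table containing an infinite sequence of independent samples of each variable, and give each variable its first value. While some constraint is violated, \emph{treat} the first such constraint $\gamma$ as follows. Select $\pi\in\gamma$ with probability proportional to $Z_\pi$, and give each variable in $V_\pi$ its next value. Note that $\pi$ is selected with probability at most $Z_\pi$. It suffices to show that the expected number of steps is finite.

The \emph{resources} of a term are its variables and its constraint. Each step has a witness tree, whose root is the term selected at that step. Go through the earlier steps in reverse order. If the selected term shares a resource with a node of the tree, add it as a child of a deepest such node. Then nodes at the same depth share no resource. Moreover, for each node and each of its resources, the number of earlier steps using that resource is the number of deeper nodes using it. In particular, distinct steps have distinct witness trees.

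Thus a given tree prescribes, for each of its nodes $\pi$, at which treatment of its constraint $\pi$ is selected, and which table entries are then the values of $V_\pi$. Different nodes are given different treatments and disjoint sets of entries. Conditional on the table, the tree therefore occurs with probability at most the product of the $Z_\pi$ at the prescribed entries. So it occurs with probability at most $\prod_\pi\EE Z_\pi$, where the product is over its nodes.

The children of a node can be assigned to distinct resources that they share with it. By induction on the height, the sum of these products over all trees with root $\pi$ is at most $(1+\eta)^{\abs{V_\pi}+1}\,\EE Z_\pi$. So the expected number of steps is at most the total cost of all terms.
\end{proof}

Our last tool is a case of Finner's inequality~\cite{Finner}. If $f_1,\dots,f_n$ are non-negative functions of independent random variables, and each variable is an argument of at most two of the functions, then
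\begin{equation}\label{eq:finner}
\EE\prod_if_i^{1/2}\leq\prod_i(\EE f_i)^{1/2}.
\end{equation}

We can now prove the main result. As in~\cite{Johansson,Martinsson}, each vertex keeps weights on its colours, and these change so as to preserve their expectations. The difficulty is that a vertex may have exponentially many neighbours, in terms of $g$, at $g$ levels below it. So we keep the weights of a vertex very even while the colouring is far above it, and let them become uneven as the colouring approaches. Lemma~\ref{lem:levels}\ref{part:up} is what makes this possible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $(t,f)$-sparse with no dominating $K_t$-model. Below, $C$ is a large constant, and all implied constants are absolute and independent of $C$. By \eqref{eq:degenerate} and greedy colouring, we may assume that $t$ exceeds a large absolute constant. Let
\[
\ell\coloneqq\lfloor k/2\rfloor,\qquad K\coloneqq200,\qquad M\coloneqq2\sqrt f,\qquad\epsilon\coloneqq\frac1{100\log t},
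\]
so $\ell\geq t$. Let $L=2^I$ be the largest power of $2$ that is at most $t/\log^6t$. For $1\leq g<L$, let
\[
M_g\coloneqq\min\{M,2L/g\}\geq2.
\]
Suppose that each vertex has a list of at least $2\ell$ colours, and fix levels as in Lemma~\ref{lem:levels}.

Each level induces a graph with maximum degree at most $\Delta$. Partition it into $\lceil\Delta/t\rceil=O(\log t)$ parts, called \defn{rounds}, with as few edges inside the parts as possible. Then every vertex has at most $t$ neighbours in its own round. We process the levels in decreasing order, starting from level $L+\max_vh(v)$, and within a level we process the rounds in a fixed order.

Let $P(v)$ be the set of neighbours $u$ of $v$ with $\gap(u,v)<L$ that lie in the round of $v$ or in an earlier round. So $\abs{P(v)}\leq\Delta$. For $u\in P(v)$, define
\begin{align*}
a_v(u)&\coloneqq\begin{cases}1&\text{if $u$ and $v$ are in the same round},\\ 1/\log_2M_{\gap(u,v)}&\text{otherwise},\end{cases}\\
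b_v(u)&\coloneqq\min\Big\{1,\ a_v(u)+\frac{KM}{\ell}\deg_{P(v)}(u)\Big\}.
\end{align*}
Note that $a_v(u)\leq b_v(u)\leq1$.

\begin{claim}\label{claim:budget}
For every vertex $v$, we have $\sum_{u\in P(v)}b_v(u)\leq\ell/(4K)$, and at most $\ell$ neighbours $u$ of $v$ have $\gap(u,v)\geq L$.
\end{claim}

\begin{proofclaim}
The second statement follows from Lemma~\ref{lem:levels}\ref{part:up} with $\mu=7\log\log t$. For the first, the neighbours in the round of $v$ contribute at most $t$ to $\sum_ua_v(u)$. Every other $u\in P(v)$ has
\[
a_v(u)\leq\frac1{\log_2M}+\frac1{\log_2(2L/\gap(u,v))}.
\]
The first summands add up to $O(t\log t/\log f)$. If the denominator of the second summand lies in $[2^j,2^{j+1})$, then $\gap(u,v)\geq t\exp(-6\log\log t-2^{j+1})$. By Lemma~\ref{lem:levels}\ref{part:up}, these second summands add up to $O(2^{-j}t\log\log t+t)$. There are $O(\log\log t)$ relevant integers $j\geq0$. Hence $\sum_ua_v(u)=O(\ell/C)$.

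Averaging over subsets of size $t$ (if $\abs{P(v)}>t$) shows that $P(v)$ spans at most $2\Delta^2/f$ edges. Since $\Delta/\ell=O((\log f)/C)$,
\[
\sum_{u\in P(v)}\frac{KM}{\ell}\deg_{P(v)}(u)\leq\frac{8K\Delta^2}{\ell\sqrt f}=O\Big(\frac{\ell\log^2f}{C^2\sqrt f}\Big)=O(\ell/C^2).
\]
The claim follows, as $C$ is large.
\end{proofclaim}

We now describe the colouring procedure. A vertex $v$ \defn{wakes} just before level $h(v)+L-2$ is processed. It is \defn{live} from then until it picks its colours, as described below. When $v$ wakes, all of $P(v)$ is live, and the coloured neighbours of $v$ are those with $\gap(u,v)\geq L$. By Claim~\ref{claim:budget}, we can choose $\ell$ colours in the list of $v$ that appear on none of them. Give each of these colours $c$ the \defn{weight} $w_c(v)\coloneqq1/\ell$, and give all other colours weight $0$. Each colour also has a \defn{debt} $d_c(v)$, which is initially $0$. For live $v$, define
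\[
S_c(v)\coloneqq d_c(v)+K\sum_{\text{live }u\in P(v)}b_v(u)\,w_c(u)
\qquad\text{and}\qquad
Y_c(v)\coloneqq w_c(v)\max\{1-S_c(v),0\}.
\]
Let $W(v)\coloneqq\sum_cw_c(v)$ and $Y(v)\coloneqq\sum_cY_c(v)$.

To \defn{prune} is to set $w_c(v)$ to $0$, simultaneously for all live $v$ and all $c$ with $S_c(v)\geq1$. Pruning increases no $w_c(v)$ and decreases no $Y_c(v)$. Afterwards, $w_c(v)>0$ implies $S_c(v)<1$. We prune whenever vertices wake. A round $U$ is processed in two \defn{steps}.
\begin{itemize}
\item \emph{Picking step.} Each $u\in U$ picks two distinct colours of positive weight, so that adjacent vertices of $U$ pick disjoint pairs. The vertices of $U$ cease to be live. For each live $v$, each $u\in U\cap P(v)$ and each colour $c$ picked by $u$, add $b_v(u)$ to $d_c(v)$. Then prune.
\item \emph{Deciding step.} Each $u\in U$ is coloured by one of its two colours, and discards the other. For each live $v$ and each $u\in U\cap P(v)$, set the weight at $v$ of the colour of $u$ to $0$, double the weight of the discarded colour, and subtract $b_v(u)-a_v(u)$ from the debts of both. Then prune.
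\end{itemize}
If every step can be carried out, then the result is a proper colouring of $G$ from the lists. The choices in each step will be made using Lemma~\ref{lem:resample}.

\begin{claim}\label{claim:cap}
While level $h(v)+g-1$ is being processed and $v$ is live, $w_c(v)\leq M_g/\ell$ for all $c$, both before and after pruning.
\end{claim}

\begin{proofclaim}
Each doubling of $w_c(v)$ so far is due to a vertex $u$ with $\gap(u,v)\geq g$. From the time it picked $c$, this vertex has contributed at least $a_v(u)\geq1/\log_2M_g$ to $d_c(v)$. If $w_c(v)>0$, then $d_c(v)<1$ at the end of the most recent picking step. So there have been fewer than $\log_2M_g$ doublings.
\end{proofclaim}

For $0\leq i<I$, \defn{period $i$} of $v$ consists of the rounds that precede the round of $v$ and lie in a level $h(v)+g-1$ with $2^i\leq g<2^{i+1}$. Let $\theta_i\coloneqq\epsilon\ell2^i/(2L)$. By Claim~\ref{claim:cap}, $\theta_iY_c(v)\leq\theta_iw_c(v)\leq\epsilon$ throughout this period. During it we \defn{run} two \defn{tests}, which track the quantities
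\[
Z^+\coloneqq\prod_c\big(1+\theta_iw_c(v)\big)^{1/2}\qquad\text{and}\qquad Z^-\coloneqq\prod_c\big(1-\theta_iY_c(v)\big)^{1/2}.
\]
Pruning increases neither. The \defn{scope} of both tests is the set of vertices of $P(v)\cup\bigcup_{u\in P(v)}P(u)$ that are processed in period $i$ of $v$. It has fewer than $m\coloneqq\lceil2\Delta^2\rceil$ vertices. By Lemma~\ref{lem:levels}\ref{part:down}, each vertex lies in the scope of at most $N_i\coloneqq4(4^{2^{i+1}}\Delta)^2$ tests with index $i$.

Let $\alpha_i\coloneqq2^{-i-2}/N_i$ and $\Gamma\coloneqq6m^2$. Suppose that a test $\tau$ with index $i$ has run for $j$ steps, during which its quantity has changed from $Z_0$ to $Z$. Define its \defn{value} to be
\[
\val(\tau)\coloneqq\alpha_i\,\Gamma^{-j}Z/Z_0.
\]
For each vertex $z$, the running tests whose scope contains $z$ form a \defn{group}. Each running test also forms a group by itself. So a test lies in at most $m$ groups. We maintain the following invariant.
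\begin{equation}\label{eq:invariant}
\text{At the end of each step, every group has total value at most $\tfrac12$.}
\end{equation}
Tests that start between two steps add at most $\sum_iN_i\alpha_i\leq\frac12$ to a group. So at the start of each step, every group has total value at most $1$.

\begin{claim}\label{claim:totals}
As long as \eqref{eq:invariant} has held, every live vertex $v$ has $W(v)\leq2$ and $Y(v)\geq\frac14$.
\end{claim}

\begin{proofclaim}
Period $i$ has $O(2^i\log t)$ steps, $\log\Gamma=O(\log t)$, and $\log(1/\alpha_i)=O(2^i+\log t)$. Since each test has value at most $1$, both tests of $v$ satisfy $\log(Z/Z_0)\leq O(2^i\log^2t)$ throughout period $i$. As $t$ is large,
\[
\frac2{\theta_i}\log\frac Z{Z_0}\leq O\Big(\frac{L\log^2t}{\epsilon\ell}\Big)\leq O\Big(\frac1{\log^3t}\Big)\leq\epsilon.
\]
For $0\leq y\leq\epsilon$, we have $(1-\epsilon)y\leq\log(1+y)\leq y$ and $-(1+\epsilon)y\leq\log(1-y)\leq-y$. So if $W_0$ and $Y_0$ denote $W(v)$ and $Y(v)$ at the start of the period, then throughout the period
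\[
(1-\epsilon)W(v)\leq W_0+\epsilon\qquad\text{and}\qquad(1+\epsilon)Y(v)\geq Y_0-\epsilon.
\]
There are $I$ periods, and $I\epsilon\leq\frac1{50}$. When $v$ wakes, $W(v)=1$, so $W(v)\leq(1+I\epsilon)(1-\epsilon)^{-I}\leq2$ always. By this bound for the vertices of $P(v)$ and by Claim~\ref{claim:budget}, when $v$ wakes
\[
Y(v)\geq1-\frac K\ell\sum_{u\in P(v)}b_v(u)W(u)\geq\frac12.
\]
Hence $Y(v)\geq\frac12(1+\epsilon)^{-I}-I\epsilon\geq\frac14$ always.
\end{proofclaim}

It remains to carry out each step so that \eqref{eq:invariant} holds, assuming that it has held so far. In the next two claims, $U$ is the current round. Unprimed quantities refer to the start of the step, and primed ones to the moment just before pruning.

\begin{claim}\label{claim:pick}
The picking step can be carried out so that \eqref{eq:invariant} holds.
\end{claim}

\begin{proofclaim}
Give each $u\in U$ two independent random variables, each equal to $c$ with probability $Y_c(u)/Y(u)$. By Claim~\ref{claim:totals}, this probability is at most $4w_c(u)$.

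Consider a running test $Z^-$ of a vertex $v\notin U$, with $\theta\coloneqq\theta_i$. For a colour $c$, let $\sigma_c\coloneqq\sum_{u\in U\cap P(v)}b_v(u)w_c(u)$, and let $\beta_c$ be the sum of $b_v(u)$ over all variables of vertices $u\in U\cap P(v)$ that take the value $c$. Then $S'_c(v)=S_c(v)-K\sigma_c+\beta_c$. Let $\bar Y_c\coloneqq Y_c(v)+Kw_c(v)\sigma_c$. Since $K\sigma_c\leq S_c(v)<1$ whenever $w_c(v)>0$, we have $\bar Y_c\leq w_c(v)$ and $Y'_c(v)\geq\bar Y_c-w_c(v)\beta_c$. Therefore
\[
1-\theta Y'_c(v)\leq(1-\theta\bar Y_c)\big(1+2\theta w_c(v)\beta_c\big)\leq\big(1-\theta Y_c(v)\big)e^{-K\theta w_c(v)\sigma_c}\big(1+\theta w_c(v)\beta_c\big)^2.
\]
For a variable $X$ of $u\in U\cap P(v)$, let $\phi_X\coloneqq\theta b_v(u)w_X(v)$, which is a function of $X$ alone. Let $E\coloneqq\theta\sum_cw_c(v)\sigma_c$, so $\sum_X\EE\phi_X\leq8E$. Multiplying over all colours shows that $Z^-$ changes by a factor of at most
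\begin{equation}\label{eq:expand}
e^{-KE/2}\prod_X(1+\phi_X)=\sum_Je^{-KE/2}\prod_{X\in J}\phi_X,
\end{equation}
where $J$ ranges over all sets of these variables. Moreover,
\begin{equation}\label{eq:expandcost}
\sum_J2^{\abs J}\,\EE\Big(e^{-KE/2}\prod_{X\in J}\phi_X\Big)=e^{-KE/2}\prod_X(1+2\EE\phi_X)\leq e^{(16-K/2)E}\leq1.
\end{equation}
A test $Z^+$ does not change before pruning. For it we use, in place of \eqref{eq:expand}, the single summand $1$ with $J$ empty.

Apply Lemma~\ref{lem:resample} with $\eta=1$ and two kinds of constraints. First, each group is a constraint. For each test $\tau$ in the group and each summand of \eqref{eq:expand}, it has a term equal to that summand times $2\val(\tau)/\Gamma$. By \eqref{eq:expandcost}, the terms of $\tau$ in one group have total cost at most $4\val(\tau)/\Gamma$. So such a constraint has total cost at most $4/\Gamma$. The terms of this kind that use a variable of $u$ come from tests with $u$ in their scope, so they have total cost at most $4m/\Gamma\leq\frac12$.

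Second, for each pair of variables $X,X^*$ belonging to the same vertex or to adjacent vertices, take a constraint whose only term is the indicator of $X=X^*$. Let $X$ belong to $u$, and let $c$ be a possible value of $X$. Then $S_c(u)<1$, and $b_u(x)=1$ for every neighbour $x$ of $u$ in $U$. So the weights of $c$ at these neighbours sum to less than $1/K$. The other variable of $u$ equals $c$ with probability at most $8L/\ell\leq1/K$, by Claim~\ref{claim:cap}. Hence the terms of this kind that use $X$ have total cost at most $2^3\cdot9/K\leq\frac12$.

So some outcome satisfies all the constraints. Those of the second kind say that the picks are valid, and those of the first kind give \eqref{eq:invariant}.
\end{proofclaim}

\begin{claim}\label{claim:decide}
The deciding step can be carried out so that \eqref{eq:invariant} holds.
\end{claim}

\begin{proofclaim}
Let each $u\in U$ decide between its two colours by an independent fair coin. Fix a live vertex $v$ and a colour $c$. Let $H$ be the set of vertices in $U\cap P(v)$ that picked $c$, and let $\mathcal D$ be the event that they all discard $c$. Then $\mathcal D$ has probability $2^{-\abs H}$. Also $w'_c(v)=2^{\abs H}w_c(v)$ on $\mathcal D$, and $w'_c(v)=0$ otherwise. Thus $\EE w'_c(v)=w_c(v)$.

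We show that $\EE Y'_c(v)\geq Y_c(v)$. We may assume that $w_c(v)>0$. Then $d_c(v)<1$, so $b_v(u)<1$ for all $u\in H$. Hence the debt $d_c(v)$ falls by exactly
\begin{equation}\label{eq:refund}
\frac{KM}{\ell}\sum_{u\in H}\deg_{P(v)}(u).
\end{equation}
Consider a live vertex $x\in P(v)$. If $x$ has no neighbour in $H$, then $w'_c(x)$ is independent of $\mathcal D$, and its mean is $w_c(x)$. Otherwise we use the bound $w'_c(x)\leq M/\ell$ from Claim~\ref{claim:cap}. Since $b_v(x)\leq1$, the vertices with a neighbour in $H$ together contribute at most \eqref{eq:refund} to $S'_c(v)$. Therefore $\EE(S'_c(v)\mid\mathcal D)\leq S_c(v)$, and
\[
\EE Y'_c(v)\geq w_c(v)\big(1-\EE(S'_c(v)\mid\mathcal D)\big)\geq Y_c(v).
\]

In each test, the factor for $c$ depends only on the coins of those vertices in the scope that picked $c$. So each coin affects at most two factors. By \eqref{eq:finner}, $\EE\val'(\tau)\leq\val(\tau)/\Gamma$ for every running test $\tau$.

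Apply Lemma~\ref{lem:resample} with $\eta=1/m$. Each group is a constraint, with one term $2\val'(\tau)$ for each of its tests $\tau$. This term uses fewer than $m$ coins, so its cost is at most $6\val(\tau)/\Gamma$. Thus each constraint has total cost at most $6/\Gamma\leq\eta$, and the terms using one coin have total cost at most $6m/\Gamma=\eta$. An outcome satisfying all the constraints gives \eqref{eq:invariant}.
\end{proofclaim}

By Claims~\ref{claim:pick} and~\ref{claim:decide}, the procedure runs to the end and colours $G$ from the given lists. Since $2\ell\leq k$, the graph $G$ is $k$-choosable.
\end{proof}

\end{document}
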